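# A short proof of the Green–Leary colimit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Leary described the variety of any large, Steenrod-closed subring of the mod-$p$ cohomology of a compact Lie group as a colimit over elementary abelian subgroups. We give a short proof from textbook facts. If the subring does not separate two points, the roots of a Chern polynomial supply a group isomorphism carrying one point to the other. Interpolation by additive polynomials in one variable shows that this isomorphism respects the whole subring. For the Chern subring, the roots and their multiplicities already suffice.

## 1. Introduction

Fix a prime $p$, an algebraically closed field $k$ of characteristic $p$, and a compact Lie group $G$. Write $H^*(G)=H^*(BG;\mathbb F_p)$. For a ring $R$, let $V_R$ be the space of ring homomorphisms $R\to k$, whose closed sets are the zero sets $Z(I)$ of ideals $I$ of $R$.

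The letters $E,F$ denote elementary abelian $p$-subgroups of $G$. Put
$$h(E)=H^*(E)/\sqrt0,\qquad X_E=V_{h(E)},$$
and write $r_E\in h(E)$ for the restriction of $r\in H^*(G)$.

A subring $R\subseteq H^*(G)$ determines a category $\mathcal C(R)$. Its objects are the subgroups $E$. Its morphisms are the injective homomorphisms $f\colon E\to F$ such that $f^*r_F=r_E$ for all $r\in R$. Restriction induces a continuous map
$$\gamma\colon \operatorname*{colim}_{\mathcal C(R)}X_E\longrightarrow V_R .$$

A virtual complex representation of $G$ is *$p$-regular* if it has positive dimension and restricts to every $E$ as a multiple of the regular representation. The subring $R$ is *large* if it contains the Chern classes of some $p$-regular virtual representation. It is *natural* if it is generated by homogeneous elements and closed under the Steenrod algebra.

**Theorem A** (Green–Leary [GL, Theorem 6.1]). *If $R$ is large and natural, then $\gamma$ is a homeomorphism.*

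### Previous work

Quillen [Q] described the variety of $H^*(G)$ itself. Green and Leary prove Theorem A in two stages. They first treat the ring generated by the Chern classes of one $p$-regular representation. This uses Dickson's computation of the invariants of $\mathrm{GL}_n(\mathbb F_p)$, quotients of varieties by finite groups, and the surjectivity half of Quillen's theorem. They then pass to general $R$ using Serre's theorem on Steenrod-invariant ideals [S].

Green and Leary also suggest a less elementary route through the general theory of unstable algebras, as in [R, HLS]. Powell [P] takes such a route for related subrings. The later papers [GHS, LS] quote Theorem A from [GL], whose proof is the simplest previous one I know.

### What is new

The new contribution is the proof of injectivity in §3, which replaces both stages by one direct argument. It uses neither invariant theory nor Serre's theorem. Section 5 gives a still shorter argument for rings of Chern classes, without Steenrod operations or $p$-regular representations.

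Several ingredients are classical. Reading the Steenrod operations as the map $v\mapsto v+v^p$ on points is Serre's idea [S], and their connection with additive polynomials is implicit in Milnor [M]. Lemma 1 belongs to Ore's theory of additive polynomials [O]. Lemma 3 and the method of its proof are Quillen's [Q].

Both lemmas are proved in full, so no part of Quillen's theorem is assumed. We take for granted only textbook material:

- the cohomology of elementary abelian groups, the Cartan and Whitney formulas, the splitting principle and the Gysin sequence;
- the Peter–Weyl theorem and the existence of invariant tubular neighbourhoods;
- the lying-over theorem.

## 2. Two formulas

Let $E^*=\operatorname{Hom}(E,\mathbb F_p)$. Put $\varepsilon=2$ if $p=2$, and $\varepsilon=1$ otherwise. Then $h(E)$ is naturally the symmetric algebra on $E^*$, with $E^*$ in degree $2/\varepsilon$. The one-dimensional representation $\chi_x=\exp(2\pi i x/p)$ attached to $x\in E^*$ has first Chern class $x^\varepsilon$.

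Thus a point of $X_E$ is an $\mathbb F_p$-linear map $v\colon E^*\to k$, and $f\colon E\to F$ acts on points by $f_*v=v\circ f^*$. For $r\in H^*(G)$, write $r(v)$ for the value of the polynomial $r_E$ at $v$.

**Chern classes.** For a virtual representation $\rho$ of dimension $m\ge0$, define the monic polynomial
$$Q_\rho(t)=\sum_{i=0}^m(-1)^ic_i(\rho)\,t^{\varepsilon(m-i)} .$$
If $\rho|_E=\sum_x m_x\chi_x$ with all $m_x\ge 0$, the Whitney formula gives
$$Q_\rho(t)_E=\prod_{x\in E^*}(t^\varepsilon-x^\varepsilon)^{m_x}=\prod_{x\in E^*}(t-x)^{\varepsilon m_x}. \tag{1}$$
If $\rho$ is $p$-regular, then every $m_x$ is positive.

**Steenrod operations.** Write $P^i$ for the reduced powers, meaning $Sq^i$ if $p=2$. The total operation $\sum P^i$ is a ring endomorphism, so it descends to $h(E)$. There it sends $x\in E^*$ to $x+x^p$.

Call a map $\theta\colon k\to k$ *basic* if $\theta(z)=az+bz^p$ for some $a,b\in k$. A basic map is additive, so $\theta\circ v\in X_E$ whenever $v\in X_E$. If $r\in H^*(G)$ has degree $2d/\varepsilon$, with $d$ an integer, then
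$$r(\theta\circ v)=\sum_{i=0}^d a^{d-i}b^i\,(P^ir)(v). \tag{2}$$
Indeed, $r_E$ is a linear combination of products $x_1\cdots x_d$ with $x_j\in E^*$, and the Cartan formula gives
$$\prod_{j=1}^d(ax_j+bx_j^p)=\sum_{i=0}^d a^{d-i}b^iP^i(x_1\cdots x_d).$$
The remaining homogeneous classes, of odd degree with $p$ odd, are nilpotent and vanish at every point.

## 3. Injectivity

**Lemma 1.** *Let $W$ be a finite additive subgroup of $k$. Every additive map $W\to k$ is the restriction of a composite of basic maps.*

*Proof.* Let $|W|=p^n$. The polynomials
$$L(z)=\sum_{0\le i<n}a_iz^{p^i}\qquad(a_i\in k)$$
are additive and form a $k$-vector space of dimension $n$. The space $\operatorname{Hom}(W,k)$ also has dimension $n$. A nonzero $L$ has fewer than $p^n$ roots, so restriction to $W$ is injective, and hence bijective.

We show by induction on the degree that each $L$ is a composite of basic maps. This is clear if $L=az^{p^i}$ for some $a\in k$. Otherwise $L$ has a root $c\ne0$. Put $\theta(z)=z^p-c^{p-1}z$. Cancelling the terms of $L$ from the top with scalar multiples of the powers $\theta(z)^{p^j}$, we obtain
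$$L(z)=L_1(\theta(z))+bz,$$
where $L_1$ has the same form as $L$ and smaller degree. Setting $z=c$ gives $b=0$, so $L=L_1\circ\theta$. ∎

For $v\in X_E$ and $w\in X_F$, write $v\sim w$ if $r(v)=r(w)$ for all $r\in R$, that is, if $v$ and $w$ have the same image in $V_R$.

Call $v\colon E^*\to k$ *generic* if it is injective. Any $v\in X_E$ comes from a generic point of $X_{E_0}$, where $E_0\le E$ is the annihilator of $\ker v$, because $E_0^*=E^*/\ker v$. Inclusions are morphisms of $\mathcal C(R)$, so every point of the colimit has a generic representative.

**Proposition 2.** *If $R$ is large and natural, then $\gamma$ is injective.*

*Proof.* Let $v\in X_E$ and $w\in X_F$ be generic, with $v\sim w$. We find a morphism $f$ of $\mathcal C(R)$ with $f_*v=w$.

Choose a $p$-regular $\rho$ with $Q_\rho\in R[t]$. Evaluating the coefficients of $Q_\rho$ at $v$ or at $w$ gives the same polynomial in $k[t]$. By (1), its set of roots is
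$$W=v(E^*)=w(F^*).$$
So there is an isomorphism $f\colon E\to F$ with $f^*=v^{-1}\circ w$, and it satisfies $f_*v=w$.

Since $R$ is natural and the coefficients in (2) do not depend on the subgroup, applying the same basic map to two points preserves the relation $\sim$. By Lemma 1,
$$\lambda\circ v\sim\lambda\circ w\qquad\text{for every additive map }\lambda\colon W\to k.$$
Given any $u\in X_E$, take $\lambda=u\circ v^{-1}$. Then $\lambda\circ v=u$ and $\lambda\circ w=f_*u$, so $u\sim f_*u$.

Thus for each $r\in R$ the polynomials $r_E$ and $f^*r_F$ agree on all of $X_E$. Since $k$ is infinite, they are equal. Hence $f$ is a morphism of $\mathcal C(R)$. ∎

## 4. Surjectivity and the topology

**Lemma 3** (Quillen). *There are finitely many elementary abelian $p$-subgroups $E_1,\dots,E_N$ of $G$ such that $r^N=0$ for every $r\in H^*(G)$ that restricts to zero in all the $H^*(E_j)$.*

*Proof.* Embed $G$ in $U(n)$. Let $T$ be the diagonal torus, let $D=\{g\in T:g^p=1\}$, and put $M=U(n)/D$. For a $G$-space $Y$, write $Y_G=EG\times_GY$.

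We first check that $H^*(G)\to H^*(M_G)$ is injective. The flag bundle $(U(n)/T)_G\to BG$ induces an injection in cohomology, by the splitting principle. Let $\ell_1,\dots,\ell_n$ be its tautological line bundles. A point of $M$ is an orthonormal frame in which each vector is defined up to a $p$th root of unity. Hence $M_G\to(U(n)/T)_G$ is the fibre product of the unit circle bundles of the $\ell_i^{\otimes p}$. Their Euler classes $p\,c_1(\ell_i)$ vanish mod $p$, so $n$ applications of the Gysin sequence give the injectivity.

The stabilizers of $G$ on $M$ have the form $G\cap gDg^{-1}$, so they are elementary abelian. Each orbit has an invariant open tubular neighbourhood, which deformation retracts equivariantly onto it [B, VI.2.2]. By compactness, finitely many such neighbourhoods $O_1,\dots,O_N$, of orbits $G/E_1,\dots,G/E_N$, cover $M$.

Since $(O_j)_G\simeq BE_j$, the pullback of $r$ vanishes on each $(O_j)_G$. It therefore lifts to $H^*(M_G,(O_j)_G)$. The product of these $N$ lifts lies in $H^*(M_G,M_G)=0$. So $r^N$ vanishes in $H^*(M_G)$, and hence in $H^*(G)$. ∎

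**Lemma 4.** *Let $R\subseteq H^*(G)$ be a subring such that each $h(E)$ is integral over the image of $R$. If $\gamma$ is injective, then it is a homeomorphism.*

*Proof.* Take the $E_j$ from Lemma 3. Let $B=\prod_jh(E_j)$, and let $A$ be the image of $R$ in $B$. The product is finite, so $B$ is integral over $A$.

If $r\in\ker(R\to A)$, some power of $r$ restricts to zero in every $H^*(E_j)$. By Lemma 3, $r$ is nilpotent. Hence $V_R=V_A$.

By lying over, a homomorphism from a commutative ring to $k$ extends to any integral extension ring [AM, Theorem 5.10 and Exercise 5.2]. Apply this to $A/(A\cap J)\subseteq B/J$, for an ideal $J$ of $B$. It shows that the map
$$\pi\colon \coprod_jX_{E_j}=V_B\longrightarrow V_A=V_R$$
sends $Z(J)$ onto $Z(A\cap J)$. So $\pi$ is closed and, taking $J=0$, surjective.

Now $\pi=\gamma\circ q$, where $q$ is the canonical continuous map to the colimit. If $\gamma$ is injective, it follows that $\gamma$ is bijective and $q$ is surjective. For a closed subset $C$ of the colimit, $\gamma(C)=\pi(q^{-1}C)$ is then closed. ∎

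**Proof of Theorem A.** Choose a $p$-regular $\rho$ with $Q_\rho\in R[t]$. By (1), every $x\in E^*$ is a root of the monic polynomial $Q_\rho(t)_E$. So $h(E)$ is integral over the image of $R$. Apply Proposition 2 and Lemma 4. ∎

## 5. The Chern subring

The main application in [GL] is to rings generated by Chern classes. For these, counting multiplicities in (1) replaces both Lemma 1 and the Steenrod operations.

**Theorem B.** *Let $\mathcal S$ be a set of finite-dimensional complex representations of $G$ such that no element of order $p$ acts trivially in all of them. Let $R$ be generated by their Chern classes. Then $\gamma$ is a homeomorphism. An injective homomorphism $f\colon E\to F$ lies in $\mathcal C(R)$ if and only if*
$$f^*(\rho|_F)\cong\rho|_E\qquad\text{for all }\rho\in\mathcal S. \tag{3}$$

*Proof.* By (1), a representation of $E$ is determined by its dimension and its Chern classes in the domain $h(E)$. This proves the description of the morphisms.

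The elements $x\in E^*$ for which $\chi_x$ occurs in some $\rho|_E$, with $\rho\in\mathcal S$, have trivial common kernel. They therefore span $E^*$. By (1) they are integral over the image of $R$, and hence so is $h(E)$. By Lemma 4, it remains to prove injectivity.

Let $v\in X_E$ and $w\in X_F$ be generic, with $v\sim w$. For each $\rho\in\mathcal S$, evaluating the coefficients of $Q_\rho$ at $v$ or at $w$ gives the same polynomial. The roots of these polynomials span both $v(E^*)$ and $w(F^*)$ over $\mathbb F_p$. So, as before, $f^*=v^{-1}\circ w$ defines an isomorphism $f\colon E\to F$ with $f_*v=w$.

For $y\in F^*$, compare the multiplicity of $w(y)=v(f^*y)$ as a root in the two factorizations given by (1). This shows that $\chi_y$ occurs in $\rho|_F$ exactly as often as $\chi_{f^*y}$ occurs in $\rho|_E$. Thus (3) holds, and $f$ is a morphism of $\mathcal C(R)$. ∎

Take $\mathcal S$ to consist of all representations. By the Peter–Weyl theorem, characters separate conjugacy classes. So (3) says that $f(e)$ is conjugate to $e$ for every $e\in E$, and we recover the following.

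**Corollary** ([GL, Proposition 7.1(a)]). *The variety of the Chern subring of $H^*(G)$ is the colimit of the spaces $X_E=E\otimes k$ along the homomorphisms that send every element to a $G$-conjugate of itself.*

## 6. Comparison with the original proof

| Purpose | In [GL] | Here |
|---|---|---|
| Construct $f$ | Dickson's theorem, finite group quotients, and reduction to one copy of the regular representation (Propositions 3.1, 3.2, 4.1 and Lemma 6.2) | The roots of (1) |
| Show $f\in\mathcal C(R)$ | Serre's theorem, quoted | Lemma 1, proved |
| Surjectivity and topology | Quillen's surjectivity theorem, finiteness of the set of conjugacy classes of subgroups $E$, and the Evens–Venkov theorem, all quoted | Lemmas 3 and 4, proved; neither finiteness theorem is needed |
| The Chern subring | Theorem A, Steenrod closure of the Chern subring, and the construction of a $p$-regular representation | Multiplicities in (1), and Lemma 4 |

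Serre's theorem is itself an immediate consequence of Lemma 1. By the computation proving (2), the zero set in $X_E$ of a homogeneous Steenrod-closed ideal of $h(E)$ is stable under basic maps. If it contains $v$, it therefore contains every linear map $E^*\to k$ that vanishes on $\ker v$. So it is a union of subspaces $X_{E_0}$ with $E_0\le E$, which is the statement quoted in [GL].
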